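\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\title{Lusin type approximation and rectifiability in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
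\maketitle

\begin{abstract}
We determine, in every Carnot group, the Radon measures with respect to which Lipschitz functions admit a Lusin type approximation by functions of class $C^1_H$. They are the measures that have, at almost every point, positive and finite density and a unique tangent which is a Carnot subgroup. The same measures are exactly those carried by Lipschitz differentiability spaces. In particular, every Lipschitz differentiability space contained in a Carnot group is rectifiable in this sense.
\end{abstract}

\section{Introduction}

Let $\G$ be a Carnot group. By Pansu's differentiability theorem and the Whitney extension theorem, a Lipschitz function on $\G$ agrees with a function of class $C^1_H$ outside a set of arbitrarily small Haar measure. Which other measures have this property?

For $\G=\R^n$, Marchese and Merlo \cite{MM} showed that they are the sums of rectifiable measures of dimensions $0,\dots,n$. They proposed to study the problem in general Carnot groups, where the answer must involve the algebra of the tangents. Indeed, Julia, Nicolussi Golo and Vittone \cite{JNV} proved the approximation property on intrinsic $C^1$ submanifolds of codimension less than $n$ in the Heisenberg group $\mathbb H^n$, whereas it fails on a vertical plane in $\mathbb H^1$.

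We solve the problem for all Carnot groups and all Radon measures. A \emph{Carnot subgroup} is a subgroup generated by a linear subspace, possibly $\{0\}$, of the horizontal layer. We write $\mu_{x,r}(A):=\mu(x\,\delta_rA)$.

\begin{theorem}\label{t:main}
For a Radon measure $\mu$ on a Carnot group $\G$ the following are equivalent.
\begin{itemize}
\item[(i)] For every Lipschitz $f:\G\to\R$ and every $\eps>0$ there is $g\in C^1_H(\G)$ with $\mu(\{f\ne g\})<\eps$.
\item[(ii)] $\mu$ is concentrated on countably many closed sets $X$ such that $(X,d,\mu\res X)$ is a Lipschitz differentiability space.
\item[(iii)] For $\mu$-almost every $x$ there is a Carnot subgroup $V(x)$, of homogeneous dimension $h(x)$, such that all tangent measures of $\mu$ at $x$ are Haar measures of $V(x)$ and
\[
0<\liminf_{r\to0}\frac{\mu(B(x,r))}{r^{h(x)}}\le\limsup_{r\to0}\frac{\mu(B(x,r))}{r^{h(x)}}<\infty .
\]
\item[(iv)] For $\mu$-almost every $x$ there is a Carnot subgroup $V(x)$, of homogeneous dimension $h(x)$, such that $r^{-h(x)}\mu_{x,r}$ converges to a Haar measure of $V(x)$ as $r\to0$.
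\end{itemize}
\end{theorem}

Condition (iii) is the $\mathcal P$-rectifiability of \cite{M1,AnM}, with variable dimension and with Carnot subgroups as tangents. It cannot be replaced by a covering with Lipschitz images of Carnot groups, in view of the hypersurfaces of \cite{AL}. The tangents need not be complemented, nor isomorphic to one another. Thus (iii)$\Rightarrow$(ii) is a Rademacher theorem for sets that are given neither as graphs nor by a parametrization. The implication (iii)$\Rightarrow$(iv) gives the existence of the density, which was proved in \cite{AnM} for complemented tangents.

The implication (ii)$\Rightarrow$(iv) is a structure theorem for the Lipschitz differentiability spaces that admit a bi-Lipschitz embedding into a Carnot group.

\begin{corollary}\label{c:lds}
Let $X\subset\G$ be closed and let $(X,d,\mu)$ be a Lipschitz differentiability space. For $\mu$-almost every $x$ the sets $\delta_{1/r}(x^{-1}X)$ converge to a Carnot subgroup $V(x)$, and $r^{-h(x)}\mu(B(x,r))$ has a positive and finite limit.
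\end{corollary}

For subsets of $\R^n$ results of this kind go back to Cheeger \cite{C}; see also \cite{KM}. They were recently extended in \cite{CES} to Banach spaces with the Radon--Nikodym property, into which non-Abelian Carnot groups do not embed. David and Kinneberg \cite{DK} proved that the tangents in Corollary \ref{c:lds} are Carnot subgroups provided they are rectifiably connected. To our knowledge the statement on the measure is new even for doubling spaces with a Poincar\'e inequality. For comparison, two-sided density bounds are a hypothesis in the rectifiability criteria of \cite{ALM}. The case $V(x)=\G$ corresponds to the converses of the theorems of Rademacher and Pansu \cite{DR,DMMPR}, which we do not use.

The proof has three parts. In Sections \ref{s:nd} and \ref{s:cone} we show that (i) or (ii) forces a cone condition. We use perturbations that are almost constant along a decomposability bundle, an idea present in various forms in \cite{AlM,MM,M2,CES}. There are two additional difficulties. Cosets of a subgroup are not parallel. Moreover, (i) yields only approximate differentiability, which in general metric spaces does not imply that the measure is pointwise doubling \cite{BS}.

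In $\R^n$ the cone condition produces a Lipschitz graph. In $\G$ it does not, and we work scale by scale instead. In Section \ref{s:flat} we prove that the logarithm of the density and the slope of an almost flat measure evolve like a martingale, up to an error that is \emph{quadratic} in the failure of translation invariance. For measures satisfying (i) or (ii) this failure is square summable, and the density converges. Euclidean models for this step are the $\alpha$-number criteria of \cite{O,ATT}.

Finally, a linearization argument shows that the failure of invariance is in turn controlled by the increments of the martingale. Hence it is square summable whenever the density stays between two positive constants. Applied to the graph of a Lipschitz function in $\G\times\R$, this gives differentiability. This is the step in which the hypothesis that the tangents are generated by their horizontal layer cannot be dropped.

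\section{Notation and preliminaries}

We identify $\G$ with its Lie algebra $\g_1\oplus\dots\oplus\g_s$ and fix a scalar product that makes the layers orthogonal. We denote by $d$ the Carnot--Carath\'eodory distance, by $B(x,r)$ its open balls, by $\delta_r$ the dilations and by $Q$ the homogeneous dimension, and we put $\|x\|=d(0,x)$. The left- and right-invariant fields generated by $e$ are $X_e$ and $\tilde X_e$, and $\nabla$ is the horizontal gradient. The class $C^1_H$ consists of the continuous functions with continuous horizontal gradient. Tangent measures at $x$ are the non-zero weak* limits of $c_n\mu_{x,r_n}$ with $r_n\to0$.

Degrees of polynomials always refer to the dilations. The group law has the form
\begin{equation}\label{e:bch}
(xy)_l=x_l+y_l+P_l(x_1,\dots,x_{l-1},y_1,\dots,y_{l-1}),
\end{equation}
with $P_l$ homogeneous of degree $l$. A polynomial map of a graded vector space is \emph{triangular} if its $l$-th component is $v_l$ plus a function of the lower layers. Such a map preserves Lebesgue measure and has a polynomial inverse. For a Carnot subgroup $V=V_1\oplus\dots\oplus V_s$, we let $p$ and $q$ be the orthogonal projections onto $V$ and $V^\perp$, with layers $p_l$ and $q_l$. The Lebesgue measure $\lambda$ of $V$ is a Haar measure.

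We use the following form of Whitney's theorem \cite{FSSC,VP}. Let $E$ be compact and let $f:E\to\R$ and $L:E\to\g_1$ be continuous. If $f(y)-f(x)-\langle L(x),(x^{-1}y)_1\rangle=o(d(x,y))$ uniformly on $E$, then $f$ has an extension in $C^1_H(\G)$.

\begin{definition}[Lipschitz differentiability spaces]
A \emph{chart} of $(X,d,\mu)$ is a Borel set $U$ with a Lipschitz map $\phi:X\to\R^n$, $n\ge0$, such that every Lipschitz $f:X\to\R$ has at almost every $x\in U$ a unique differential $Df(x)$, measurable in $x$, with $f(y)-f(x)=Df(x)\cdot(\phi(y)-\phi(x))+o(d(x,y))$. A \emph{Lipschitz differentiability space} is one that is covered by countably many charts up to a null set.
\end{definition}

\begin{definition}[Regular balls]
Let $M$ be a large constant. A ball $B(x,R)$ with $x\in\supp\mu$ and $R\le1$ is \emph{regular} if $\mu(B(x,tR))\le Mt^{Q+1}\mu(B(x,R))$ for all $t\ge1$.
\end{definition}

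Covering $B(z,tr)$ by sets of diameter less than $r$, we get for every measure $\mu$
\begin{equation}\label{e:avg}
\int_{B(z,tr)}\frac{d\mu(y)}{\mu(B(y,r))}\le Ct^Q\qquad(t\ge1).
\end{equation}
If $\mu$ is a probability measure, Fubini's theorem and summation over $t=2^j$ show that, for each $R$, the points $x$ for which $B(x,R)$ is not regular have measure at most $C/M$. We require $C/M<1/10$; one more lower bound on $M$, depending only on $\G$, appears in Lemma \ref{l:good}. By the $5r$-covering lemma, for every finite measure $\nu$,
\begin{equation}\label{e:max}
\mu\Big(\bigcup\big\{B(x,R)\text{ regular}:\ \nu(B(x,tR))>\eta\,\mu(B(x,R))\big\}\Big)\le C(M,t)\,\frac{\nu(\G)}{\eta}.
\end{equation}

The next definition is modelled on the description of the decomposability bundle by normal currents in \cite{AlM,DMMPR}.

\begin{definition}[Reduced measures]
Let $\mathcal N$ be the space of finite $\g_1$-valued measures $T$ whose divergence $\varphi\mapsto-\langle T,\nabla\varphi\rangle$ is a finite measure. Let $H(x)$ be the span of the values at $x$ of a countable $L^1(\mu)$-dense subset of $\{dT/d\mu:T\in\mathcal N\}$. Then $dT/d\mu\in H$ almost everywhere for every $T\in\mathcal N$.

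A probability measure $\mu$ with compact support $K$ of diameter less than $1$ is \emph{reduced} if there are $T_1,\dots,T_m\in\mathcal N$, $m\ge0$, of the form
\[
T_i=e_i\mu+T_i',\qquad |T_i'|(K)=0,
\]
where $e_i:K\to\g_1$ are continuous and pointwise independent, span $H(x)$ almost everywhere, and generate Carnot subgroups $V(x)$ that depend continuously on $x\in K$. In this case $\nabla_\mu g(x)$ denotes the projection of $\nabla g(x)$ onto $H(x)$.
\end{definition}

The bundle $H$ does not change when the measure is restricted. By Lusin's theorem, every set of positive measure for a Radon measure contains a compact set on which the normalized restriction is reduced. Normalized restrictions of reduced measures to compact sets are reduced.

\begin{lemma}\label{l:inv}
Let $\mu$ be reduced. There is a compact set $K_1\subset K$ with $\mu(K_1)>9/10$ and the following property. If $B_n=B(x_n,R_n)$ are regular balls meeting $K_1$, with $x_n\to x$ and $R_n\to0$, then
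\begin{equation}\label{e:small}
(|T_i'|+R_n|\dive T_i|)(B(x_n,tR_n))=o(\mu(B_n))\qquad\text{for every }t.
\end{equation}
Every limit of $\mu_{x_n,R_n}/\mu(B_n)$ is invariant under right translations by $V(x)$.
\end{lemma}

\begin{proof}
The mass of $|T_i'|\res\{\dist(\cdot,K)<tR\}+R|\dive T_i|$ tends to zero with $R$. Consider the supremum of the ratio in \eqref{e:small} over the regular balls of radius at most $R$ containing a given point. By \eqref{e:max} it decreases to zero almost everywhere, and Egorov's theorem gives $K_1$. Any limit measure is then annihilated by the fields $X_{e_i(x)}$, so it is invariant under the group they generate.
\end{proof}

\section{Construction of non-differentiable functions}\label{s:nd}

In this section and the next, $\mu$ is a reduced measure obtained by restricting and normalizing a measure that satisfies (i) or (ii). In case (ii) we assume that its support $K$ lies in one chart. Our first goal is a uniform version of these hypotheses.

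\begin{proposition}\label{p:unif}
For every $\eta>0$ there is $\delta>0$ with the following property. If $g\in C_c^\infty(\G)$ satisfies $|\nabla g|\le1$, $|g|\le\delta$ and $\int|\nabla_\mu g|\,d\mu\le\delta$, then $g$ is $\eta$-Lipschitz on a compact set $E\subset K$ with $\mu(E)\ge1-\eta$.
\end{proposition}

\begin{lemma}\label{l:hb}
Let $g\in C_c^\infty(\G)$ with $|\nabla g|\le1$, let $I=\int|\nabla_\mu g|\,d\mu$ and let $\iota>0$. There is $f\in C_c^\infty(\G)$ with $|f-g|<\iota$, $|\nabla f|<2$ and $\int|\nabla f|\,d\mu<I+\iota$.
\end{lemma}

\begin{proof}
Otherwise, in $C_0(\G)\times C_0(\G;\g_1)\times L^1(\mu;\g_1)$, the subspace of triples $(f,\nabla f,\nabla f)$ is disjoint from the open convex set defined by the three inequalities. By the Hahn--Banach theorem there is a non-zero functional $(\nu,S,b)$ that vanishes on the subspace and satisfies
\[
\langle\nu,g\rangle+\iota\|\nu\|+2\|S\|+(I+\iota)\|b\|_\infty\le0.
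\]
The measure $T=S+b\mu$ has divergence $\nu$, so $dT/d\mu\in H$. Therefore $-\langle\nu,g\rangle=\langle T,\nabla g\rangle\le I\|b\|_\infty+\|S\|$. This forces the functional to be zero.
\end{proof}

\begin{lemma}\label{l:sep}
Let $\eta>0$. Every uncountable family of Lipschitz functions has two members whose difference $F$ satisfies $|F(x)-F(y)|\le\eta\, d(x,y)$ for all sufficiently close points $x,y$ of a compact set of measure greater than $1-\eta$.
\end{lemma}

\begin{proof}
In case (i), replace each function by a $C^1_H$ function that agrees with it off a set of measure less than $\eta/2$. Since $C(K;\g_1)$ is separable, two of the gradients differ by less than $\eta$ on $K$, hence near $K$. In case (ii), by separability for convergence in measure, two of the differentials are as close in measure as we wish, and we apply Egorov's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unif}]
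Suppose that the statement fails for some $\eta\in(0,1)$. Starting from $\zeta_0=1$ and $K^0=K$, we construct functions $f_n,\zeta_n$, compact sets $K^n$ and numbers $s_n>0$. Put
\[
\delta_n=10^{-3}4^{-n}\eta^2\min\{1,s_1,\dots,s_{n-1},\|\nabla\zeta_{n-1}\|_\infty^{-1}\},
\]
and let $g_n$ be a counterexample for $\delta_n$. Since $\mu$ is upper semicontinuous under Hausdorff convergence, there is $s_n>0$ such that every compact $E\subset K$ with $\mu(E)\ge1-\eta$ contains points with $d(x,y)\ge s_n$ and $|g_n(x)-g_n(y)|>\eta d(x,y)$. By Lemma \ref{l:hb} there is $f_n$ with $|f_n|\le2\delta_n$, $|\nabla f_n|\le2$ and $\int|\nabla f_n|\,d\mu\le2\delta_n$, such that these pairs satisfy
\begin{equation}\label{e:pair}
|f_n(x)-f_n(y)|\ge\tfrac\eta2\,d(x,y),\qquad s_n\le d(x,y)\le 8\delta_n/\eta .
\end{equation}
Let $U_n=\{|\nabla f_n|<2^{-n}\eta/10\}$. By Chebyshev's inequality there is a compact set $K^n\subset K^{n-1}\cap U_n$ with $\mu(K^{n-1}\setminus K^n)\le2^{-n-1}\eta$. Let $\zeta_n$ be a smooth cutoff equal to $1$ on $K^n$ and supported in $U_1\cap\dots\cap U_n$.

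For $A\subset\mathbb N$ put $f_A=\sum_{n\in A}\zeta_{n-1}f_n$. Where $\zeta_{n-1}\ne0$, the gradients of $f_1,\dots,f_{n-1}$ have total size at most $\eta/10$. Hence $f_A$ is $4$-Lipschitz. Apply Lemma \ref{l:sep} to uncountably many sets $A$ with pairwise infinite symmetric differences. We obtain $F=f_A-f_{A'}$ and a compact set $E\subset\bigcap_nK^n$, with $\mu(E)\ge1-\eta$, on which $F$ is $\eta/10$-Lipschitz at small distances.

Take a large $n\in A\triangle A'$ and $x,y\in E$ as in \eqref{e:pair}. A geodesic from $x$ to $y$ stays in $\{\zeta_{n-1}>0\}$, so the terms of index less than $n$ contribute at most $\eta d(x,y)/10$ to $F(x)-F(y)$. Those of index greater than $n$ contribute at most $\eta s_n/10$. Thus $|F(x)-F(y)|\ge3\eta\, d(x,y)/10$, a contradiction.
\end{proof}

\section{A cone condition}\label{s:cone}

We keep the assumptions of Section \ref{s:nd} and prove the following.

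\begin{proposition}\label{p:cone}
There is a compact set $K'\subset K$ of positive measure such that $\dist(y',yV(y))\le d(y,y')/2$ for all sufficiently close $y,y'\in K'$.
\end{proposition}

We first show that blow-ups concentrate on $V$ in measure. With $q$ the projection onto $V(y)^\perp$, let
\[
\dev(y,r)=\fint_{B(y,r)}|q(\delta_{1/r}(y^{-1}z))|\,d\mu(z).
\]

\begin{lemma}\label{l:zoom}
As $t\to0$, the sum $\sum_i\int_{B(x_i,2R_i)}\dev(y,tR_i)\,d\mu(y)$ tends to zero, uniformly over the families of disjoint balls $B(x_i,4R_i)$ with $R_i\le1$.
\end{lemma}

\begin{proof}
Define $\dev_l$ using only $q_1,\dots,q_l$. We prove the claim for $\dev_l$ by induction, starting from $\dev_0=0$.

For $z\in K$ consider the subgroup $W=V(z)+\g_l+\dots+\g_s$. On $W$ the map $q_l$ is a homomorphism that vanishes on $V(z)$. By \eqref{e:bch}, each point of $\G$ factors uniquely and smoothly as $wu$ with $w\in W$ and $u\in W^\perp$. Set
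\[
\gamma_z(wu)=\zeta(u)\exp(\sqrt{-1}\,\langle\xi,q_l(w)\rangle),
\]
where $\zeta$ is a cutoff equal to $1$ near $0$. The vector $\xi$ ranges over a basis of $\g_l$ so short that $|\langle\xi,q_l\rangle|\le1$ on $B(0,2)$. Left translations by $W$ multiply $\gamma_z$ by constants of modulus one, so $|\nabla\gamma_z|\le C$. Moreover $X_e\gamma_z=0$ on $W$ for $e\in V(z)$.

Fix $\Lambda>1$ and put $r_i=tR_i$. Below, $o(1)$ refers to $t\to0$ with $\Lambda$ fixed. By induction, outside a set of total measure $o(1)$, the points $z\in B(x_i,2R_i)$ have $\dev_{l-1}(z,3\Lambda r_i)=o(1)$. Choose a maximal $\Lambda r_i$-separated set of such points. Split the balls $B(z,3\Lambda r_i)$ into boundedly many disjoint families, and for each family and each $\xi$ put
\[
g(y)=\sum_z r_i\,\psi(\delta_{1/\Lambda r_i}(z^{-1}y))\,\gamma_z(\delta_{1/r_i}(z^{-1}y)),
\]
where $\psi\in C_c^\infty(B(0,3))$ equals $1$ on $B(0,2)$. For $y$ in these balls and outside a set of measure $o(1)$, the point $\delta_{1/r_i}(z^{-1}y)$ is at distance $o(1)$ from $W$. Hence $|g|\le Ct$, $|\nabla g|\le C$ and $\int|\nabla_\mu g|\,d\mu\le C/\Lambda+o(1)$.

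Given $\eta$, take $\Lambda$ large and $t$ small. By Proposition \ref{p:unif}, all the functions $g$ are $\eta$-Lipschitz on a set $E$ with $\mu(E)\ge1-\eta$, which we may take disjoint from the exceptional sets above. If $y\in E\cap B(x_i,2R_i)$ and $y'\in E\cap B(y,r_i)$, then the first $l$ layers of $q(\delta_{1/r_i}(y^{-1}y'))$ have size at most $C\eta+o(1)$. By \eqref{e:avg}, the other pairs contribute at most $C\eta$ to the sum.
\end{proof}

To pass from one scale to all scales we need to compare cosets. Given a Carnot subgroup $V$, factor $g=v\,u(g)$ with $v\in V$ and $u(g)\in V^\perp$, and put
\[
\varrho(g)=\Big(\sum_l|u_l(g)|^{2s!/l}\Big)^{1/(2s!)}.
\]
This function is homogeneous, invariant under left translations by $V$, and smooth off $V$. So it is Lipschitz and comparable to $\dist(\cdot,V)$. The constants depend only on $\G$, because the graded subalgebras form a compact set. For $x\in K$, using $V=V(x)$, set
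\[
\varrho_x(y)=\varrho(x^{-1}y),\qquad \omega_x(y,R)=R^{-1}\sup\{\varrho_x(yv):v\in V,\ \|v\|\le R\}.
\]
Let $h$ be the homogeneous dimension of $V$. We use three facts.
\begin{itemize}
\item[(C1)] $\omega_x(y,R)\le C\kappa^{1/s}\omega_x(y,\kappa R)$ for $0<\kappa\le1$.
\item[(C2)] If $\varrho_x(yv)\le tR$ for $v$ in a subset of $V\cap B(0,40R)$ of measure at least $cR^h$, then $\omega_x(y,R)\le C(c)\,t$.
\item[(C3)] Let $x,z\in K$ and $y\in\G$ have mutual distances at most $40R$, and let $\omega_x(z,R)\le t$. Then, uniformly as $R\to0$,
\[
\varrho_z(y)\le C(\varrho_x(y)+tR)+o(R),\qquad\omega_z(y,R)\le C(\omega_x(y,R)+t)+o(1),
\]
and these two inequalities also hold with $x$ and $z$ interchanged.
\end{itemize}
Indeed, $u_l(gv)$ is homogeneous of degree $l$ in $(g,v)$ and vanishes for $g=0$, so it has degree at most $l-1$ in $v$. This gives (C1), and (C2) is Remez's inequality for these polynomials. For (C3), the map sending $v$ to the $V$-factor of $x^{-1}zv$ is triangular. Hence, in a ball of radius comparable to $R$, each of the cosets $xV$ and $zV$ lies within $CtR$ of the other. Replacing $V(x)$ by $V(z)$ causes the error terms.

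\begin{definition}
Let $\kappa,\sigma,\tau$ be small and let $K_1$ be as in Lemma \ref{l:inv}. A pair $(x,R)$ is \emph{good} if $B(x,R)$ is regular, meets $K_1$, and
\begin{equation}\label{e:good}
\mu(B(x,20R)\cap\{\varrho_x>\tau R\})\le\sigma\mu(B(x,R)).
\end{equation}
A \emph{child} of $(x,R)$ is a point $x'\in B(x,2R)$ such that $(x',\kappa R)$ is good and $\omega_x(x',R)\le C_0\tau$.
\end{definition}

\begin{lemma}\label{l:good}
Choose $C_0$ and $M$ large, and then $\kappa$ and $\sigma$ small, depending only on $\G$. For every $C_1$ there are $C_2$ and $\zeta>0$ such that the following holds for every good pair $(x,R)$, provided $\tau$ is small and $R$ is small in terms of $\tau$.
\begin{itemize}
\item[(a)] If $y\in B(x,3R)$ and $C(\tau R+\varrho_x(y))\le r\le R$, then
\[
\mu(B(y,r)\cap\{\omega_x(\cdot,R)\le C_0\tau\})\ge c\,\mu(B(y,5r)).
\]
\item[(b)] If $(\tilde x,R)$ is good and $d(x,\tilde x)\le10R$, then $\omega_x(\tilde x,R)\le C\tau$.
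\item[(c)] Assume that
\begin{align}
\mu(B(x,3R)\cap\{\varrho_x>2C_1\tau R\})&\le\zeta\mu(B(x,R)),\label{e:c1}\\
\int_{B(x,2R)}\dev(z,C_2\tau R)\,d\mu(z)&\le\zeta\mu(B(x,R)).\label{e:c2}
\end{align}
Then every $y\in K_1\cap B(x,R)$ with $\varrho_x(y)\le2C_1\tau R$ is at distance less than $\kappa R/2$ from a child of $(x,R)$.
\end{itemize}
Here $c$ and $C$ depend only on $\G$.
\end{lemma}

\begin{proof}
Fix $\tau$ and argue along a sequence of good pairs with $R\to0$. Up to a subsequence, $V(x)\to V$ and $\mu_{x,R}/\mu(B(x,R))\to\nu$. By Lemma \ref{l:inv}, $\nu$ is the integral of the Haar measures of the cosets $gV$ against a measure $\bar\nu$ on $\G/V$. A coset gives measure at most $Cr^h$ to $B(y,r)$, and at least $cr^h$ if it meets $B(y,r/2)$. We also have
\[
\nu(B(0,1))\le1\le\nu(\overline B(0,1)),\qquad \nu(B(0,20)\cap\{\varrho>\tau\})\le\sigma .
\]
Call a coset meeting $B(0,19)$ \emph{central} if at least half of its part in $B(0,20)$ lies in $\{\varrho\le\tau\}$. The other cosets meeting $B(0,19)$ have $\bar\nu$-measure at most $C\sigma$. By (C2), $\omega(z,1)\le C_0\tau/2$ at all points $z\in B(0,20)$ of a central coset; this defines $C_0$. In particular central cosets meet $B(0,1/2)$, so their $\bar\nu$-measure lies between $c$ and $C$. Consequently, for $\|y\|\le3$,
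\begin{equation}\label{e:growth}
\begin{aligned}
\nu(\overline B(y,r))&\le Cr^h&&\text{if } r\le5,\\
\nu(B(y,r)\cap\{\omega(\cdot,1)<C_0\tau\})&\ge cr^h&&\text{if } C(\tau+\varrho(y))\le r\le1,
\end{aligned}
\end{equation}
with constants independent of $M$. This proves (a).

For (b), let $\tilde g$ be the limit of the rescaled points $\tilde x$. The part of $B(0,1)$ where $\varrho(\tilde g^{-1}\cdot)>\tau$ has $\nu$-measure at most $CM\sigma$. If $\sigma$ is small, some central coset has at least half of its part in $B(0,1)$ outside this set. Now apply (C2) and (C3).

For (c), choose $C_2$ so that every central coset meets $B(z',C_2\tau/2)$ whenever $z'\in B(0,2)$ and $\varrho(z')\le2C_1\tau$. By \eqref{e:c1}, the remaining $z'\in B(0,2)$ have measure at most $\zeta$. By \eqref{e:c2} and \eqref{e:growth},
\[
\int_{B(0,2)}\int_{B(z',C_2\tau)}|q(\delta_{1/C_2\tau}(z^{-1}z'))|\,d\nu(z)\,d\nu(z')\le C\zeta\,(C_2\tau)^h .
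\]
The number $\varrho(z^{-1}z')$ depends only on $zV$ and $z'$. When it is at least $\kappa\tau/2$, the integrand is bounded below in terms of $\kappa$ and $C_2$. By Fubini's theorem, some central coset $zV\subset\supp\nu$ therefore satisfies
\[
\nu(\{z'\in B(0,2):\varrho(z^{-1}z')\ge\kappa\tau/2\})\le C'\zeta ,
\]
with $C'$ independent of $\tau$ and $\zeta$. Take $z$ on this coset within $\kappa/4$ of the limit of the rescaled points $y$, and take points $x'\in K$ whose rescalings tend to $z$. By \eqref{e:growth}, $\mu(B(x',\kappa R))\ge c\kappa^h\mu(B(x,R))$. Hence $(x',\kappa R)$ satisfies \eqref{e:good} if $\zeta$ is small.

The ball $B(x',\kappa R)$ contains $y\in K_1$, and it remains to see that it is regular. The ratio $\mu(B(x',t\kappa R))/\mu(B(x',\kappa R))$ is at most $Ct^h$ for $t\le1/\kappa$, by \eqref{e:growth}. For $t\ge1/\kappa$ it is at most $CM(3t\kappa)^{Q+1}\kappa^{-h}$, because $B(x,R)$ is regular. Both bounds are at most $Mt^{Q+1}$ if $M$ is large and $\kappa$ is small.
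\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cone}]
We take $\tau$ small and then $R_0$ small, and put $R_j=\kappa^jR_0$.

\emph{Step 1: a tree of good balls.} Let $K_2$ be the set of $x\in K_1$ such that $(x,R_0)$ is good with $\tau$ in place of $\sigma$ in \eqref{e:good}. By Lemma \ref{l:zoom}, applied to a single ball containing $K$, we have $\mu(K_2)>1/2$. Let $F_0$ be a maximal $R_0/2$-separated subset of $K_2$. Inductively, let $F_{j+1}$ be a maximal $R_{j+1}/2$-separated subset of the set of children of the pairs $(x,R_j)$, $x\in F_j$. We regard the sets $F_j$ as disjoint.

Suppose that $x'$ is a child of $(x,R)$ and $y\in B(x',5\kappa R)$. Then $y\in B(x,5R)$, and (C1) and (C3) give $\omega_x(y,R)\le\frac12\omega_{x'}(y,\kappa R)+C\tau$ if $\kappa$ is small. Iterate this along the ancestors of a point and use Lemma \ref{l:good}(b). For $j\le i$, $x\in F_j$, $x'\in F_i$ and $y\in B(x,5R_j)\cap B(x',5R_i)$ we get
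\begin{equation}\label{e:star}
\omega_x(y,R_j)\le C_*\big(2^{j-i}\omega_{x'}(y,R_i)+\tau\big),
\end{equation}
with $C_*$ depending only on $\G$. Fix $C_1$ much larger than $C_*C_0$, and define
\[
S=\bigcup_j\bigcup_{x\in F_j}B(x,3R_j)\cap\{\varrho_x>2C_1\tau R_j\}.
\]
In the next two steps we show that $\mu(S)$ can be made arbitrarily small.

\emph{Step 2: a function with small gradient along $H$.} Let $\psi\in C_c^\infty(B(0,4);[0,1])$ equal $1$ on $B(0,3)$. Let $\phi$ be smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $x\in F_j$ and $R=R_j$ put
\[
g_x(y)=\tau R\,\psi(\delta_{1/R}(x^{-1}y))\,\phi\Big(\frac{\varrho_x(y)}{C_1\tau R}\Big).
\]
Then $|\nabla g_x|\le C$. Let $e=e_i(x)$ and $X=X_e$. Along each line $t\mapsto y(te)$, a power of $\varrho_x$ is a polynomial of bounded degree. So the total variation of $g_x$ along the line is at most $C\tau R$. Multiply
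\[
y\mapsto\int_{-\infty}^0(Xg_x)^2(y(te))\,dt
\]
by a standard cutoff equal to $1$ on $B(x,4R)$ and supported in $B(x,5R)$. We obtain a smooth function $G_x$ with $|G_x|\le C\tau R$ and $|\nabla G_x|\le C(\tau)$. By (C1), both $g_x$ and $G_x$ are supported in
\[
\Omega_x=\{y\in B(x,5R):\omega_x(y,R)\ge cC_1\tau\},
\]
where $c$ depends only on $\G$. Moreover $(Xg_x)^2\le XG_x+C\tau\mathbf 1_{\Omega_x}$.

If $y\in\Omega_x\cap\Omega_{x'}$ with $x\in F_j$ and $x'\in F_{j'}$, $j'\ge j$, then \eqref{e:star} gives $2^{j-j'}\ge c\tau$. Hence each point lies in at most $C\log(1/\tau)$ of the sets $\Omega_x$. Next,
\[
\int XG_x\,d\mu=\int\langle e_i(x)-e_i(y),\nabla G_x(y)\rangle\,d\mu(y)-\langle T_i',\nabla G_x\rangle-\langle\dive T_i,G_x\rangle .
\]
Sum over all $x$. By the bound on the overlap, the continuity of $e_i$ and the equality $|T_i'|(K)=0$, the sum of the absolute values of these integrals tends to $0$ as $R_0\to0$ with $\tau$ fixed. Therefore
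\begin{equation}\label{e:cost}
\sum_x\int|\nabla_\mu g_x|^2\,d\mu\le C\tau\log(1/\tau)+o(1),
\end{equation}
where $C$ may depend on the fields $e_i$.

Fix $J$. The maximum of the functions $g_x$, $x\in F_0\cup\dots\cup F_J$, is the uniform limit as $t\to0$ of $t$ times the logarithm of the mean of the $\exp(g_x/t)$. Let $g$ be such an approximation, with error at most $\tau R_J/10$. It belongs to $C_c^\infty(\G)$, and its gradient is a convex combination of the $\nabla g_x$. Given $\eta>0$, Proposition \ref{p:unif} and \eqref{e:cost} show that $g$ is $\eta$-Lipschitz on a set $E$ with $\mu(E)\ge1-\eta$. The required smallness of $\tau$ and $R_0$ does not depend on $J$.

\emph{Step 3: the set $S$ is small.} The terms with $j=0$ contribute at most $C\tau$ to $\mu(S)$. Let $y\in S\cap E$, let $j$ be the first index witnessing $y\in S$, with centre $x\in F_j$, and suppose that $1\le j\le J$. By minimality of $j$ and (C3), applied to a parent of $x$, we have $\varrho_x(y)\le C'\tau R_j$. Thus Lemma \ref{l:good}(a) applies with $r=C''\tau R_j$, where $C'$ and $C''$ do not depend on $\tau$.

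Let $z\in B(y,r)$ satisfy $\omega_x(z,R_j)\le C_0\tau$. By \eqref{e:star}, all the functions $g_{\tilde x}$ of generations at most $j$ vanish at $z$. Those of later generations are at most $\kappa\tau R_j$. On the other hand $g_x(y)=\tau R_j$. So $g(y)-g(z)\ge\tau R_j/2$, and $z\notin E$ if $\eta<1/(2C'')$. It follows that $\mu(B(y,5r))\le C\mu(B(y,r)\setminus E)$. Using the $5r$-covering lemma and letting $J\to\infty$, we obtain $\mu(S)\le C(\tau+\eta)$.

\emph{Step 4: conclusion.} Consider the balls $B(x,R_j)$, $x\in F_j$. By \eqref{e:max}, the union of those that violate \eqref{e:c1} has measure at most $C\mu(S)/\zeta$. By the $5r$-covering lemma and Lemma \ref{l:zoom}, the union of those that violate \eqref{e:c2} has measure tending to zero with $\tau$. So $K_2$ contains a compact set $K'$ of positive measure that avoids $S$ and both unions.

By Lemma \ref{l:good}(c) and induction, each $y\in K'$ lies for every $j$ in a ball $B(x,R_j)$ with $x\in F_j$. If $y'\in K'$ and $R_{j+1}<d(y,y')\le R_j$, then $y$ and $y'$ are both within $CC_1\tau R_j$ of $xV(x)$. By uniform continuity of the group operations and of $V(\cdot)$, this gives $\dist(y',yV(y))\le R_{j+1}/2$ when $\tau$ and $R_0$ are small.
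\end{proof}

\section{Almost flat measures}\label{s:flat}

In this section $V\ne\{0\}$ is a fixed Carnot subgroup of homogeneous dimension $h$, and $\mu$ is any finite measure. Constants may depend on $V$. We put $r_j=2^{-j}$.

\begin{definition}[Flatness]
For $x\in\supp\mu$, the pair $(x,r)$ is \emph{$\eps$-flat} if $|q|\le\eps$ on $\supp\mu_{x,r}\cap B(0,1/\eps)$ and there is $c>0$ such that $|c\int\varphi\,d\mu_{x,r}-\int\varphi\,d\lambda|\le\eps$ for all $1$-Lipschitz $\varphi$ supported in $B(0,1/\eps)$. The measure $\mu$ is \emph{$\eps$-flat along} a compact set $K\subset\supp\mu$ if there is $\bar r>0$ such that $(x,r)$ is $\eps$-flat for all $x\in K$ and $r\le\bar r$.
\end{definition}

Given $\eps'$ and $\Gamma$, if $(x,r)$ is $\eps$-flat with $\eps$ small enough, then $(y,t)$ is $\eps'$-flat for all $y\in\supp\mu\cap B(x,\Gamma r)$ and $r/\Gamma\le t\le\Gamma r$. We use this, and the resulting doubling estimates, without comment. \emph{Flat} means $\eps$-flat for a sufficiently small $\eps$.

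Fix a basis $e_1,\dots,e_m$ of $V_1$ and complete it to a basis $(e_a)$ of $V$ made of iterated brackets, of degrees $d_a$. The coordinates of $p$ are $p^a$, and $\partial_a$ are the corresponding derivatives on $V$. In $e_i$, $p^i$ and $\partial_i$ the index is at most $m$. For a linear map $b:V_1\to\g_1\cap V^\perp$ let $X_i^b=X_{e_i+be_i}$. For a linear map $A:V\to V^\perp$ that preserves the layers, let $A_1$ be its restriction to $V_1$ and let $u_A=q-Ap$. Define
\begin{align*}
D(x,r;b)&=\sup\Big\{\frac1{\mu(B(x,r))}\sum_i\Big|\int X_i^b\varphi\,d\mu_{x,r}\Big|:\varphi\in C_c^2(B(0,1)),\ \|\varphi\|_{C^2}\le1\Big\},\\
\beta(x,r;A)^2&=\fint_{B(x,r)}\fint_{B(x,r)}|u_A(\delta_{1/r}(y^{-1}z))|^2\,d\mu(y)\,d\mu(z),\\
D_j(x)&=\min_bD(x,100r_j;b),\qquad\alpha_j(x)=\min_A\big[\beta(x,100r_j;A)+D(x,100r_j;A_1)\big].
\end{align*}
Thus $D_j\le\alpha_j$. At $\eps$-flat pairs these numbers, and the minimizers $b$ and $A$, tend to zero with $\eps$.

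Fix a coordinate box in $V\cap B(0,1/2)$ centred at $0$. Let $\chi$ be a smooth function supported in the box, with $\int\chi\,d\lambda=1$ and with vanishing moments of Euclidean orders $1,\dots,s$. We regard functions on $V$ as functions on $\G$ by composing with $p$. A \emph{kernel} is a finite sum of products $P\xi$, where $P$ is a polynomial on $\G$ and $\xi$ is smooth and supported in the box. Put
\[
[k]_r(x)=r^{-h}\int_{B(x,r)}k(\delta_{1/r}(x^{-1}y))\,d\mu(y).
\]
Near a flat pair the integrand vanishes on the part of $\supp\mu$ close to $\partial B(x,r)$, so $k$ can be treated as a test function. The \emph{density} and the \emph{slope} at scale $r$ are
\[
\theta_r=[\chi]_r,\qquad a_re_i=\theta_r^{-1}[-q_1\partial_i\chi]_r .
\]
We set $Z_j=(\log\theta_{r_j},a_{r_j})$ and $N_j=\{x\in\supp\mu:\dist(x,K)\le r_j\}$. Sums over $j$ start from a large index. This section is devoted to the following two statements.

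\begin{proposition}\label{p:conv}
There is $\eps_0=\eps_0(\G,V)>0$ such that, if $\mu$ is $\eps_0$-flat along $K$ and $\sum_j\int_{N_j}D_j^2\,d\mu<\infty$, then $Z_j$ converges $\mu$-almost everywhere on $K$.
\end{proposition}

\begin{proposition}\label{p:carl}
There is $\eps_0=\eps_0(\G,V)>0$ such that, if $\mu$ is $\eps_0$-flat along $K$ and the functions $\log\theta_{r_j}$ are uniformly bounded on $K$, then $\sum_j\int_{N_j}\alpha_j^2\,d\mu<\infty$.
\end{proposition}

We begin with some algebra. Let $b$ be small. Define $X_a^b$ by applying to the fields $X_i^b$ the brackets that define $e_a$. The entry $X_a^bp^c$ is a homogeneous polynomial of degree $d_c-d_a$, and the diagonal blocks of this matrix are close to the identity. So the inverse matrix has polynomial entries $W_{ca}$, homogeneous of degree $d_a-d_c$ and smooth in $b$. Put $Y_c=\sum_aW_{ca}X_a^b$. Since $X_a^bW_{ca}=0$ for reasons of degree, we have on all of $\G$
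\begin{equation}\label{e:Y}
Y_c\varphi=\sum_aX_a^b(W_{ca}\varphi),\qquad Y_c(\xi\circ p)=(\partial_c\xi)\circ p,\qquad Y_iq_1=be_i .
\end{equation}
The field $Y_c$ lowers degrees by $d_c$. The same construction with right-invariant fields gives $\tilde X_a^b$, $\tilde W_{ca}$ and $\tilde Y_c$. Each $X_a^b$ is a sum of products of at most $s$ of the fields $X_i^b$. Hence, for bounded $\Gamma\ge1$ and $\varphi\in C_c^\infty(B(0,\Gamma))$,
\begin{equation}\label{e:parts}
\Big|\int X_a^b\varphi\,d\mu\Big|+\Big|\int Y_c\varphi\,d\mu\Big|\le C\|\varphi\|_{C^{s+1}}D(0,\Gamma;b)\,\mu(B(0,\Gamma)).
\end{equation}
Let $\K_n$ be the span of the kernels $P\,\partial_{c_1}\cdots\partial_{c_l}\xi$ with $d_{c_1}+\dots+d_{c_l}\ge n+\deg P$.

\begin{lemma}\label{l:alg}
Let $(x_0,r)$ be flat, let $5\le\Gamma\le400$, let $b$ be small, and put $D=D(x_0,\Gamma r;b)$ and $\theta=\theta_r(x_0)$. Let $\mathcal U$ be the set of $x\in B(x_0,(\Gamma-2)r)$ with $|q(\delta_{1/r}(x_0^{-1}x))|<c_0$, where $c_0$ is a small constant. The following holds on $\mathcal U$.
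\begin{itemize}
\item[(a)] If $k\in\K_1$, then $[k]_r=O(\theta D)$. If $k\in\K_0$, the same bound holds for each rescaled derivative of $[k]_r$ of positive order.
\item[(b)] $a_r=b+O(D)$, and $[-p^{i'}\partial_i\chi]_r=\delta_{ii'}\theta_r+O(\theta D)$.
\item[(c)] $(\theta_{r/2},\theta_{r/2}a_{r/2})-(\theta_r,\theta_ra_r)=[k]_r=\sum_ar^{d_a}X_a^b[k_a^b]_r$. Here the components of $k$ are in $\K_1$, and those of $k_a^b$ are combinations of finitely many fixed elements of $\K_1$ with coefficients smooth in $b$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $r=1$. By \eqref{e:Y}, $P\partial_c\xi=Y_c(P\xi)-(Y_cP)\xi$. Therefore \eqref{e:parts} and left invariance give
\[
[P\partial_c\xi]_1=-[(Y_cP)\xi]_1+O(\theta D).
\]
This proves (b). Iterating it until the polynomial vanishes proves the first part of (a). For the second part, note that $X_e[k]_1=-[\tilde X_ek]_1$ and that $\tilde X_e$ maps $\K_n$ into $\K_{n+1}$.

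In (c), the components of $k$ are $\xi=2^h\chi\circ\delta_2-\chi$ and $-q_1\partial_i\xi$. The moments of $\xi$ of order at most $s$ vanish, so $\xi$ is a sum of derivatives of order $s+1$ of functions supported in the box. Write $\xi=\sum_c\partial_c\xi_c$, with each $\xi_c$ a sum of derivatives of order $s$. Then
\[
\xi=\sum_{a,c}\tilde X_a^b(\tilde W_{ca}\xi_c),\qquad q_1\partial_i\xi=\sum_a\tilde X_a^b(\tilde W_{ia}q_1\xi)-(be_i)\,\xi .
\]
As $\deg\tilde W_{ca}\le s-1$, the kernels to which $\tilde X_a^b$ is applied belong to $\K_1$.
\end{proof}

The kernels $\chi$ and $q_1\partial_i\chi$ are in $\K_0$. So if $(x,r_j)$ is flat and $y,y'\in\supp\mu\cap B(x,20r_j)$, then
\begin{equation}\label{e:lip}
|Z_{j+1}(x)-Z_j(x)|\le CD_j(x),\qquad|Z_j(y)-Z_j(y')|\le CD_j(x)\,d(y,y')/r_j .
\end{equation}
For each $j$ fix smooth functions $\psi_z\ge0$, indexed by a maximal $r_j$-separated subset of $\supp\mu$, whose sum is $1$ near $\supp\mu$. We require that $\psi_z$ is supported in $B(z,2r_j)$, is at least $c$ on $B(z,3r_j/2)$, and has scale-invariant bounds on its derivatives. The symbols $\osc_j\varphi(x)$ and $\sup_j|\varphi|(x)$ refer to the set $\supp\mu\cap B(x,4r_j)$.

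The next lemma says that the mean of $Z_{j+1}-Z_j$ is of order $D_j^2$, although its size is of order $D_j$.

\begin{lemma}\label{l:drift}
Let $\varphi$ be a bounded Borel function on $\supp\mu$ such that $(x,r_j)$ is flat whenever $\varphi(x)\ne0$. Then
\[
\Big|\int\varphi\,(Z_{j+1}-Z_j)\,d\mu\Big|\le C\int\big({\textstyle\osc_j\varphi+D_j\sup_j|\varphi|}\big)D_j\,d\mu .
\]
\end{lemma}

\begin{proof}
Take $r_j=1$, and call an error admissible if it is bounded by the right-hand side. Write $Z_j=\Psi(\theta_1,\theta_1a_1)$, and let $\varphi_z$ be $\varphi(z)$ times the differential of $\Psi$ at the value corresponding to $z$. By Taylor's formula, Lemma \ref{l:alg} and \eqref{e:lip}, the integral equals $\sum_z\varphi_z\int\psi_z[k]_1\,d\mu$ up to an admissible error.

Let $b_z$ minimize $D(z,10;\cdot)$. In the term of index $z$, use Lemma \ref{l:alg}(c) with $b=b_z$ and integrate by parts. By Lemma \ref{l:alg}(a), the function $\psi_z[k_a^{b_z}]_1$, cut off away from $\supp\mu$, has $C^{s+1}$ norm at most $C\theta D(z,10;b_z)$. So the error given by \eqref{e:parts} is quadratic, hence admissible. We are left with
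\[
-\int\sum_{z,a}\varphi_z\,(X_a^{b_z}\psi_z)\,[k_a^{b_z}]_1\,d\mu .
\]
Fix $x$ and consider the indices $z$ with $x\in B(z,2)$. By Lemma \ref{l:alg}(b), the maps $b_z$ differ by $O(D_j(x))$. The $\varphi_z$ differ by $O(\theta^{-1}(\osc_j\varphi+D_j\sup_j|\varphi|))$. Also, $[k_a^b]_1(x)$ and its derivative in $b$ are $O(\theta D_j(x))$. We may therefore replace $(\varphi_z,b_z)$ by a value independent of $z$, at an admissible cost. The sum then vanishes, because $\sum_z\psi_z=1$ near $x$.
\end{proof}

We also need to control the effect of the boundary of $N_j$. Given $\Gamma\ge1$, let $\Delta_j$ be the set of $x\in\supp\mu$ such that $B(x,\Gamma r_j)$ contains both a point of $K$ and a point $y\in\supp\mu$ with $\dist(y,K)\ge r_j/\Gamma$. If $\eps_0$ is small in terms of $\Gamma$, then $\mu(B(x,10\Gamma r_j))\le C(\Gamma)\mu(B(y,r_j/2\Gamma))$. The last ball lies in $\{r_j/2\Gamma\le\dist(\cdot,K)\le3\Gamma r_j\}$, and these sets have bounded overlap in $j$. Hence
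\begin{equation}\label{e:bdry}
\sum_j\mu(\Delta_j)<\infty .
\end{equation}
Thus, in integrals of bounded quantities, we may ignore the jump of $\mathbf 1_{N_j}$, or replace $N_j$ by $N_{j'}$ with $|j-j'|$ bounded, at the cost of an error that is summable in $j$.

\begin{proof}[Proof of Proposition \ref{p:conv}]
Let $z_j$ be a component of $Z_j$ or of $-Z_j$. Fix $j_0$ and put $G_j=\max_{j_0\le l\le j}(z_l-z_j)$ on $N_j$. Then $G_{j+1}=(G_j-z_{j+1}+z_j)_+$. With $\Phi(t)=\sqrt{1+t^2}-1$ we have
\[
\Phi(G_{j+1})\le\Phi(G_j)-\Phi'(G_j)(z_{j+1}-z_j)+CD_j^2 .
\]
By \eqref{e:lip}, $\osc_jG_j\le C\sum_{l=j_0}^j2^{l-j}D_l$. Integrate over the decreasing sets $N_j$, apply Lemma \ref{l:drift} to $\mathbf 1_{N_j}\Phi'(G_j)$, and sum in $j$. For every $J$ we get
\[
\int_K\Phi(G_J)\,d\mu\le C\sum_{j\ge j_0}\Big(\int_{N_j}D_j^2\,d\mu+\mu(\Delta_j)\Big).
\]
The oscillation of $z_{j_0},\dots,z_J$ is the sum of the two functions $G_J$ corresponding to the two signs. So the oscillation of $(z_j)_{j\ge j_0}$ tends to zero in measure on $K$ as $j_0\to\infty$. Being monotone in $j_0$, it tends to zero almost everywhere.
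\end{proof}

For Proposition \ref{p:carl} we use the averaging operators
\[
P_jF=\sum_z\psi_z\,\frac{\int\psi_zF\,d\mu}{\int\psi_z\,d\mu}.
\]
They are positive, symmetric in $L^2(\mu)$, and preserve constants. At a flat pair $(x,r_j)$ the kernel of $P_j$ is supported in $B(x,4r_j)$, is at most $C/\mu(B(x,r_j))$, and is at least $c/\mu(B(x,r_j))$ on $B(x,r_j/2)$. For a large integer $L$ put
\[
\bar Z_j=P_jZ_{j+L},\qquad S_j=\sum_{l=j}^{j+L}\alpha_l,\qquad O_j(x)^2=\fint_{B(x,r_j/2)}\fint_{B(x,r_j/2)}|\bar Z_{j+L}(y)-\bar Z_{j+L}(y')|^2\,d\mu\,d\mu .
\]
Write $\bar Z_j-Z_j=(P_j-I)Z_{j+L}+\sum_{l=j}^{j+L-1}(Z_{l+1}-Z_l)$. Use the symmetry of $P_j$ and \eqref{e:lip} for the first term, and Lemma \ref{l:drift} for the others. If $\eps$ is small in terms of $L$, we obtain
\begin{equation}\label{e:weak}
\Big|\int\varphi\,(\bar Z_j-Z_j)\,d\mu\Big|\le C\int\big({\textstyle\osc_j\varphi+S_j\sup_j|\varphi|}\big)S_j\,d\mu ,
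\end{equation}
with $C$ independent of $L$.

\begin{lemma}\label{l:inverse}
For every $\eta>0$ there are $\delta>0$ and $L_0$ with the following property. If $L\ge L_0$, if $\eps$ is small in terms of $\eta$ and $L$, and if $(x,r_j)$ is $\eps$-flat, then, with $B=B(x,1000r_j)$,
\[
\alpha_j(x)^2\le\frac1\delta\fint_BO_j^2\,d\mu+\eta\sum_{l=-4}^{2L}2^{-l/2}\fint_B\alpha_{j+l}^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Suppose that the statement fails for some $\eta$. After translating, dilating and normalizing, we get counterexamples $\mu_n\to\lambda$ with $x=0$, $j=0$, $\delta=1/n$ and $L=L_n\to\infty$. We can take $\eps_n$ as small as we wish in terms of $L_n$. Put $\gamma_n=\alpha_0(0)>0$; we may assume $2^{L_n}\gamma_n\to0$. We shall prove that $\alpha_0(0)=o(\gamma_n)$, which is absurd. We pass to subsequences freely and write $B_R=B(0,R)$.

\emph{Step 1: consequences of the failure.} In $L^2(\mu_n\res B_{1000})$ we have
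\begin{equation}\label{e:scales}
\|O_0\|=o(\gamma_n),\qquad\|\alpha_j\|\le C2^{j/4}\gamma_n\quad(-4\le j\le2L_n).
\end{equation}
The sets $V\cap B_R$ are connected. Chaining small balls, we find constants $z_n$ such that $\bar Z_{L_n}-z_n=o(\gamma_n)$ in $L^2(\mu_n\res B_{500})$. Apply \eqref{e:weak} at the index $L_n$, and Lemma \ref{l:drift} at the indices from $j$ to $L_n-1$. For fixed $j\ge0$ and $\varphi\in C^1_c(B_{400})$ we get
\begin{equation}\label{e:const}
\limsup_n\frac1{\gamma_n}\Big|\int\varphi\,(Z_j-z_n)\,d\mu_n\Big|\le C\|\varphi\|_{C^1}2^{-j/2}.
\end{equation}
Let $A^n$ minimize $\beta(0,100;\cdot)$, and let $A(y,j)$ be a minimizer for $\alpha_j(y)$. On a flat ball $|A-A'|\le C(\beta(\cdot;A)+\beta(\cdot;A'))$. Comparing consecutive scales, we obtain
\begin{equation}\label{e:tilt}
|A(y,j)-A^n|\le C\sum_{l=-4}^j\alpha_l(y)\qquad(y\in\supp\mu_n\cap B_{1000}).
\end{equation}
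Put $U_n(y,z)=u_{A^n}(y^{-1}z)/\gamma_n$, with layers $U_n^l$. By \eqref{e:scales} and \eqref{e:tilt}, $U_n$ is bounded in $L^2(\mu_n\otimes\mu_n)$ on $B_{500}\times B_{500}$. Moreover, for each $t=r_j\le1$ and all large $n$,
\begin{equation}\label{e:S}
\int_{B_{500}}\fint_{B(y,t)}|U_n^l(y,z)|^2\,d\mu_n(z)\,d\mu_n(y)\le Ct^{2l-1}.
\end{equation}

\emph{Step 2: the support is close to a graph.} Let $w_n(v)=v+A^nv$ and $F_n(v,v')=u_{A^n}(w_n(v)w_n(v'))$. The layer $F_n^l$ is a homogeneous polynomial of degree $l$, and $F_n(v,0)=F_n(v,v)=0$. We claim that $F_n/\gamma_n\to0$, and that $U_n\to0$ in $L^2$ on $B_R\times B_R$ for every $R<500$.

We argue by induction on the layer. Assume that the layers of $U_n$ below $l$ tend to zero. By \eqref{e:bch},
\begin{equation}\label{e:cocycle}
U_n^l(x,z)=U_n^l(x,y)+U_n^l(y,z)+\gamma_n^{-1}F_n^l\big(p(x^{-1}y),p(y^{-1}z)\big)+\text{error},
\end{equation}
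where the error is bounded by a constant times the lower layers of $U_n(x,y)$ and $U_n(y,z)$, and so tends to zero in $L^2$. Since $\mu_n\to\lambda$, the polynomials $F_n^l/\gamma_n$ are bounded; let $F$ be their limit.

Fix $R<500$. By Chebyshev's inequality there are points $x_n\to v_0\in V$ such that $f_n=U_n^l(x_n,\cdot)$ is bounded in $L^2(\mu_n\res B_R)$ and the error in \eqref{e:cocycle} tends to zero in $L^2$ for $x=x_n$. By \eqref{e:S} and \eqref{e:cocycle}, on compact subsets of $B_R$ the function $f_n$ differs from its smooth averages at scale $t$ by at most $Ct^{1/2}+o(1)$ in $L^2(\mu_n)$. For fixed $t$ these averages are equicontinuous. Hence $f_n$ converges locally to some $f\in L^2(V\cap B_R)$, strongly in the sense that integrals of linear and quadratic expressions converge. Then $U_n^l$ converges in the same sense to
\[
U(v,vg)=f(vg)-f(v)-F(v_0^{-1}v,g),
\]
and $U$ satisfies \eqref{e:S} locally.

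We show that $X_{e_i}f$ is a polynomial of degree at most $l-1$. Let $\chi_t=t^{-h}\chi\circ\delta_{1/t}$. As $t\to0$,
\begin{equation}\label{e:der}
-\int U(v,vg)\,\partial_i\chi_t(g)\,d\lambda(g)\ \longrightarrow\ X_{e_i}f(v)-\frac{d}{d\rho}\Big|_{\rho=0}F(v_0^{-1}v,\rho e_i)
\end{equation}
in distributions. If $l\ge2$, the left-hand side is $O(t^{l-3/2})$ in $L^2_{\rm loc}$ by \eqref{e:S}, and the assertion follows. If $l=1$, then $F=0$. Since $q_1=u^1_{A^n}+A_1^np_1$ and $A^n\to0$, Lemma \ref{l:alg}(b) and \eqref{e:scales} show that the left-hand side of \eqref{e:der} is the weak limit of $(a_t-A_1^n)e_i/\gamma_n$. By \eqref{e:const}, $X_{e_i}f$ is constant.

Because $V_1$ generates $V$, every homogeneous left-invariant operator on $V$ of degree greater than $l$ now annihilates $f$. So $f$ is a polynomial of degree at most $l$, and $U(v,vg)$ is a polynomial of degree at most $l$ in $(v,g)$. By \eqref{e:S} it has no terms of degree less than $l$ in $g$. Thus $U(v,vg)=P(g)$, with $P$ homogeneous of degree $l$. The limit of \eqref{e:cocycle} reads
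\[
P(gg')=P(g)+P(g')+F(g,g').
\]
Taking $g'=g$ gives $P(2g)=2P(g)$, so $P$ is a linear function of $g_l$. By the minimality of $A^n$, $U$ is orthogonal on $B_{100}\times B_{100}$ to all such functions. Hence $P=0$ and $F=0$, which completes the induction.

\emph{Step 3: the density is almost constant.} By Step 2, after a left translation by points tending to $0$, we may assume $\int_{B_{400}}|u_{A^n}|\,d\mu_n=o(\gamma_n)$. Let $\nu_n=p_\#(\mu_n\res B_{400})$. Then $\mu_n=(w_n)_\#\nu_n+o(\gamma_n)$ against Lipschitz functions supported in $B_{300}$. Put
\[
c_n=\int\chi\,d\nu_n,\qquad\Sigma_n=(\nu_n-c_n\lambda)/\gamma_n .
\]
By \eqref{e:Y}, \eqref{e:parts} and \eqref{e:scales}, the derivatives $\partial_c\Sigma_n$ are bounded in distributions on $V\cap B_{300}$. Since $\langle\Sigma_n,\chi\rangle=0$, the sequence $\Sigma_n$ is bounded too. It converges to a distribution $\Sigma$, uniformly on bounded sets of test functions.

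For every $y$ the map $v\mapsto p(y^{-1}w_n(v))$ is triangular. Hence, for fixed $t\le1$ and uniformly for $y\in\supp\mu_n\cap B_{200}$,
\[
\theta_t(y)=c_n+\gamma_n\big\langle\Sigma_n,\chi_t(p(y^{-1}w_n(\cdot)))\big\rangle+o(\gamma_n).
\]
As $c_n\to1$, the functions $(\log\theta_t-\log c_n)/\gamma_n$ converge to $v\mapsto\langle\Sigma,\chi_t(v^{-1}\cdot)\rangle$. This tends to $\Sigma$ as $t\to0$. By \eqref{e:const}, $\Sigma$ is constant on $V\cap B_{200}$, and the constant is zero because $\langle\Sigma,\chi\rangle=0$. Therefore $\mu_n=c_n(w_n)_\#\lambda+o(\gamma_n)$ in distributions on $B_{200}$.

\emph{Step 4: conclusion.} Let $b_n=A_1^n$. We have $w_n(v)w_n(\rho e_i)=w_n(\Theta_\rho(v))+F_n(v,\rho e_i)$, with $\Theta_\rho$ triangular. Compose with a test function $\varphi$, integrate in $v$ and differentiate at $\rho=0$. As $F_n=o(\gamma_n)$, Step 3 gives
\begin{equation}\label{e:smooth}
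\int X_i^{b_n}\varphi\,d\mu_n=o(\gamma_n),
\end{equation}
uniformly on bounded subsets of $C_c^\infty(B_{200})$. We now undo the translation.

Let $\varphi\in C_c^2(B_{100})$ with $\|\varphi\|_{C^2}\le1$, and let $\varphi^t$ be its Euclidean mollification, with an even mollifier, at a small scale $t=r_j$. Then \eqref{e:smooth} applies to $\varphi^t$. Split $\varphi-\varphi^t$ by the partition $\psi_z$ at scale $t$. Each piece has $C^2$ norm $O(t^2)$ after rescaling. On each piece, compare $b_n$ with $A(y,j)_1$ for $y\in B(z,t)$, and average in $y$. By \eqref{e:tilt} and \eqref{e:scales},
\[
\Big|\int X_i^{b_n}(\varphi-\varphi^t)\,d\mu_n\Big|\le Ct\sum_{l=-4}^j\int_{B_{200}}\alpha_l\,d\mu_n\le Ct^{3/4}\gamma_n .
\]
Letting $n\to\infty$ and then $t\to0$ gives $D(0,100;b_n)=o(\gamma_n)$. By Step 2, $\beta(0,100;A^n)=o(\gamma_n)$ as well. Thus $\alpha_0(0)=o(\gamma_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:carl}]
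We choose $\eta$, $L$, $\Lambda$ and $\eps_0$ in this order. The constants $c,C$ do not depend on them, and $O(1)$ denotes a quantity bounded independently of $J$. Let
\[
\Phi(\ell,a)=\exp(\Lambda\ell+\Lambda^2|a|^2),\qquad w_j=\theta_{r_j}^\Lambda,\qquad\mathcal S_J=\sum_{j\le J}\int_{N_j}w_j\alpha_j^2\,d\mu .
\]
Where $\Lambda|a|\le1$ we have $|\Phi'|\le3\Lambda\Phi$ and $c\Lambda^2\Phi\le\Phi''\le C\Lambda^2\Phi$ as quadratic forms. Fix $x\in N_j$. If $\eps_0$ is small, then the values of $Z_l$ on $\supp\mu\cap B(x,1000r_j)$, for $|l-j|\le2L$, lie in a convex set on which $\Lambda|a|\le1$ and $\Phi$ is within a factor $2$ of $w_j(x)$.

The numbers $\mathcal E_j=\int_{N_j}\Phi(\bar Z_j)\,d\mu$ are bounded. Use the symmetry of $P_j$, Jensen's inequality with its quadratic remainder, and convexity. Up to errors that are summable by \eqref{e:bdry},
\begin{align*}
\mathcal E_{j+L}=\int_{N_j}P_j\big(\Phi(\bar Z_{j+L})\big)\,d\mu
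&\ge\int_{N_j}\Phi(P_j\bar Z_{j+L})\,d\mu+c\Lambda^2\int_{N_j}w_jO_j^2\,d\mu\\
&\ge\mathcal E_j+\int\varphi_j\cdot(\bar Z_{j+L}-Z_{j+L})\,d\mu+c\Lambda^2\int_{N_j}w_jO_j^2\,d\mu ,
\end{align*}
where $\varphi_j=P_j(\mathbf 1_{N_j}\Phi'(\bar Z_j))$. By \eqref{e:lip}, the oscillation of $\bar Z_j$ on $\supp\mu\cap B(x,8r_j)$ is at most $C\fint_{B(x,12r_j)}S_j\,d\mu$. Hence, off $\Delta_j$,
\[
{\textstyle\sup_{j+L}|\varphi_j|}\le C\Lambda w_j,\qquad{\textstyle\osc_{j+L}\varphi_j(x)}\le C2^{-L}\Lambda^2w_j(x)\fint_{B(x,12r_j)}S_j\,d\mu .
\]
Apply \eqref{e:weak} at the index $j+L$ and sum over $j\le J$. The energies telescope, and the Cauchy--Schwarz inequality gives
\[
\sum_{j\le J}\int_{N_j}w_jO_j^2\,d\mu\le CL^2(2^{-L}+\Lambda^{-1})\,\mathcal S_J+O(1).
\]
Multiply the inequality of Lemma \ref{l:inverse} by $w_j$, integrate over $N_j$ and sum. We obtain
\[
\mathcal S_J\le C\big(\eta+\delta^{-1}L^2(2^{-L}+\Lambda^{-1})\big)\mathcal S_J+O(1).
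\]
Choose $\eta$ small, which fixes $\delta$, and then $L$ and $\Lambda$ large, so that the coefficient is at most $1/2$. Then $\mathcal S_J$ is bounded. The weights $w_j$ are bounded below, so the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Clearly (iv) implies (iii).

\medskip
\emph{Each of (i) and (ii) implies (iv).} It is enough to show that every set of positive measure contains a set of positive measure on which (iv) holds. Pass to a reduced restriction, supported in a chart in case (ii), and let $K'$ be given by Proposition \ref{p:cone}. Let $\mu'$ be the normalized restriction of $\mu$ to $K'$. It is reduced, and we may assume $K'=\supp\mu'$. If $V(x)=\{0\}$, the cone condition makes $K'$ finite, and (iv) holds at atoms. So assume $V(x)\ne\{0\}$.

Apply Lemma \ref{l:inv} to $\mu'$, and consider regular balls $B(x_n,R_n)$ with $x_n\in K_1$, $x_n\to x$ and $R_n\to0$. Let $\nu$ be a limit of the normalized blow-ups, and let $Y$ be a corresponding limit of the rescaled copies of $K'$. Then $Y$ contains a coset $gV(x)$, and $\dist(y',yV(x))\le d(y,y')/2$ for all $y,y'\in Y$. Taking for $y$ a point of $gV(x)$ nearest to $y'$, we see that $Y=gV(x)$. Since $0\in Y$, we conclude that $Y=V(x)$ and that $\nu$ is a Haar measure of $V(x)$.

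The last computation in the proof of Lemma \ref{l:good} now shows that, for small $R$ and $x\in K_1$, if $B(x,R)$ is regular then so is $B(x,\kappa R)$. Fix a small $R$, and let $K\subset K_1$ be a compact set of positive measure whose points are centres of regular balls of radius $R$. Then all the balls $B(x,\kappa^jR)$, $x\in K$, are regular. So the normalized blow-ups of $\mu'$ and their supports converge, uniformly for $x\in K$, to a Haar measure of $V(x)$ and to $V(x)$. Shrinking $K$ around a point $x_0$ of the support of $\mu'\res K$, we make $\mu'$ $\eps_0$-flat along $K$ with respect to $V=V(x_0)$.

We check the summability assumption of Proposition \ref{p:conv}. Let $\mathfrak m$ be the total variation of the vector measure $(\mu',T_1,\dots,T_m)$, and let $w$ be its polar density. By \cite[Theorem 4.1]{HK} there are finitely many systems of nested dyadic partitions of $\G$ such that every ball lies in a cube of comparable side length. Work in one system. Let $\ell(I)$ be the side length of a cube $I$, let $w_I$ be the $\mathfrak m$-mean of $w$ on $I$, and let $\Delta_Iw$ be the martingale differences. Put
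\[
\gamma_I=\frac1{\mathfrak m(I)}\sum_{I'\subset I}\frac{\ell(I')}{\ell(I)}\|\Delta_{I'}w\|_{L^1(\mathfrak m)} .
\]
Each $\Delta_{I'}w$ has mean zero, so for Lipschitz $\varphi$
\begin{equation}\label{e:mart}
\Big|\int_I\varphi\,(w-w_I)\,d\mathfrak m\Big|\le C\operatorname{Lip}(\varphi)\,\ell(I)\,\gamma_I\,\mathfrak m(I).
\end{equation}
By the Cauchy--Schwarz inequality and orthogonality,
\begin{equation}\label{e:sum}
\sum_{\ell(I)\le1}\gamma_I^2\,\mathfrak m(I)\le C\sum_{\ell(I')\le1}\|\Delta_{I'}w\|^2_{L^2(\mathfrak m)}\le C\mathfrak m(\G).
\end{equation}
Let $x\in N_j$, let $B=B(x,100r_j)$, and let $I\supset B$ be a cube of comparable size. By \eqref{e:small}, $\mathfrak m(I)\le C\mu'(B)$, and $\bar e_i=T_i(I)/\mu'(I)$ is close to $e_i(x_0)$. On $I$, the measure $T_i-\bar e_i\mu'$ is a linear combination, with bounded coefficients, of the components of $(w-w_I)\mathfrak m$. The span of the $\bar e_i$ is the graph of a small map $b$ over $V_1$. Applying \eqref{e:mart} to the gradient of a test function, we get
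\[
D_j(x)\le C\gamma_I+C\sum_i\frac{r_j|\dive T_i|(B)}{\mu'(B)} .
\]
The last term is bounded by \eqref{e:small}, and its integral over $N_j$ is $O(r_j)$ by \eqref{e:avg}. Each cube is used for boundedly many $j$, and only at its own points. So \eqref{e:sum} yields $\sum_j\int_{N_j}D_j^2\,d\mu'<\infty$.

By Proposition \ref{p:conv}, $\theta_{r_j}(x)$ has a positive and finite limit for almost every $x\in K$. Since the normalized blow-ups converge to a Haar measure of $V(x)$, so does $r^{-h}\mu'_{x,r}$. Finally, apply \eqref{e:max}, for $\mu'$, to the restrictions of $\mu$ to the sets $\{0<\dist(\cdot,K')<t\}$ and let $t\to0$. This gives $\mu(B(x,r)\setminus K')=o(\mu'(B(x,r)))$ almost everywhere on $K$. Hence (iv) holds for $\mu$ almost everywhere on $K$.

\medskip
\emph{(iii) implies (i) and (ii).} Points with $h(x)=0$ are atoms, and each is a chart of dimension zero. The maps $h$ and $V$ are measurable, because they are determined by limits of blow-ups. By the theorems of Lusin and Egorov, almost all of $\{h>0\}$ is covered by countably many compact sets $K_0$ on which $h$ is constant, $V$ is continuous, the density bounds are uniform, and the normalized blow-ups converge uniformly.

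Let $\mu_0=\mu\res K_0$; we may assume $K_0=\supp\mu_0$. By the uniform lower density bound, every blow-up of the set $K_0$ at $x$ lies in $V(x)$. By the density theorem, which holds thanks to the two-sided bounds, $\mu_0$ and $\mu$ have the same blow-ups almost everywhere on $K_0$. So almost all of $K_0$ is covered by countably many compact sets $K$ on which the density bounds for $\mu_0$, the convergence of its normalized blow-ups, and the convergence of their supports are all uniform. Subdividing, we may assume that on $K$ the group $V(x)$ is as close as we wish to a fixed Carnot subgroup $V$, in terms of $\eps_0(\G\times\R,V\times\{0\})$. Here $\R$ is placed in the first layer.

Let $f:\G\to\R$ be Lipschitz, and let $\hat\mu$ be the image of $\mu_0$ under $y\mapsto\hat y=(y,tf(y))$. For small $t>0$, the measure $\hat\mu$ is $\eps_0$-flat with respect to $V\times\{0\}$ along the image of $K$, and its density is bounded above and below there. By Propositions \ref{p:carl} and \ref{p:conv}, for almost every $x\in K$ we have $\alpha_j(\hat x)\to0$ and the slopes $a_{r_j}(\hat x)$ converge. By Lemma \ref{l:alg}(b), the first layers of the minimizers for $\alpha_j(\hat x)$ have the same limit. Let $\ell_x:V_1\to\R$ be its $\R$-component. Then the Lipschitz function
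\[
F(y)=tf(y)-\ell_x(p_1(x^{-1}y))
\]
has mean oscillation $o(r)$ on $B(x,r)$ with respect to $\mu_0$. For every $\eta>0$ and all small $r$, each ball of radius $\eta r$ centred in $K_0\cap B(x,r)$ has measure at least $c(\eta)\mu_0(B(x,2r))$. It follows that
\begin{equation}\label{e:diff}
f(y)-f(x)=t^{-1}\ell_x(p_1(x^{-1}y))+o(d(x,y))\qquad\text{as }K_0\ni y\to x .
\end{equation}
At density points of $K$ the blow-ups of $K$ equal $V(x)$, which $p_1$ maps onto $V_1$. So the differential is unique, and $p_1$ is a chart for $(K,d,\mu\res K)$. This proves (ii).

For (i), a locally finite smooth partition of unity reduces the problem to a finite measure. Take finitely many disjoint compact sets, each an atom or a subset of one of the sets $K$, that cover all but measure $\eps/2$. By the theorems of Lusin and Egorov, after discarding a further set of measure less than $\eps/2$ we are left with a compact set on which the differentials are continuous and \eqref{e:diff} is uniform. Whitney's theorem gives $g\in C^1_H(\G)$ equal to $f$ on this set. \qed

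\begin{proof}[Proof of Corollary \ref{c:lds}]
Condition (iv) holds. It gives the limit of the density, because a Haar measure of $V(x)$ does not charge spheres centred at $0$. We saw above that almost all of $X$ is covered by compact sets $K_0\subset X$ whose blow-ups converge to $V(x)$ almost everywhere. Porous subsets of a Lipschitz differentiability space are null \cite[Theorem 2.4]{BS}. Hence $X$ and $K_0$ have the same blow-ups at almost every point of $K_0$.
\end{proof}

\end{document}
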